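\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\renewcommand{\P}{\mathbb P}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}

\title{\bf The approximation threshold of the shortest splitting cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.} We consider the problem of cutting a combinatorial surface of arbitrary genus into two pieces of positive genus along a short simple closed curve. Chambers, Colin de Verdi\`ere, Erickson, Lazarus and Whittlesey \cite{CCELW} proved that finding the shortest such curve is NP-hard, and asked whether it can be approximated. We show that the threshold is $2$: ratio $2+\eps$ is achieved in quasi-polynomial time, while ratio $2-\eps$ is NP-hard, by a reduction from Unique Games.

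\section{Introduction}

\paragraph{Shortest non-trivial cycles} Many algorithms on surfaces begin by cutting along a short curve that simplifies the topology. Given a weighted graph embedded in a surface, a shortest non-contractible cycle and a shortest non-separating cycle can both be found in polynomial time, whatever the genus \cite{Tho,EH}. In both cases the optimum consists of two shortest paths and an edge, so there are few candidates to examine.

\paragraph{Splitting cycles} A simple closed curve that is separating but not contractible is called a \emph{splitting cycle}. It expresses the surface as a connected sum of two surfaces of smaller genus. The curve is drawn along the graph and may run along an edge several times, as long as it does not cross itself. We write $\spl(G)$ for the length of a shortest splitting cycle of a combinatorial surface $G$.

These curves are much harder to optimize. Chambers, Colin de Verdi\`ere, Erickson, Lazarus and Whittlesey \cite{CCELW} showed that computing $\spl(G)$ is NP-hard, and that it can be done in time $g^{O(g)}n\log n$ in genus $g$ and size $n$. They concluded by asking whether the shortest splitting cycle can be approximated, or whether that is NP-hard as well. They also outlined a possible route to ratio $4$, through an enumeration of homotopy classes whose efficiency they left open. We know of no published answer to this question.

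\paragraph{Our results} We determine the ratio at which approximation becomes NP-hard. The upper bound holds uniformly in the genus.

\begin{thm}\label{thm_algo}
For every $\eps>0$, there is a deterministic algorithm that, given a combinatorial surface $G$ of size $n$, finds a splitting cycle of length at most $(2+\eps)\spl(G)$ in time $2^{(\log n)^{O(1)}}$.
\end{thm}

In particular, no ratio above $2$ is NP-hard, unless all of NP can be solved in quasi-polynomial time. We do not obtain a polynomial running time (see Conjecture~\ref{conj_poly}). The constant $2$, on the other hand, is optimal.

\begin{thm}\label{thm_hard}
For every $\eps>0$, it is NP-hard to approximate $\spl(G)$ within a factor $2-\eps$, even when all edges have length $1$.
\end{thm}

Theorem~\ref{thm_hard} uses the hardness of Unique Games, conjectured by Khot \cite{Kho} and proved in the recent preprint \cite{UGT}. Independently of that result, we show that the problem has no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$ (Proposition~\ref{prop_apx}).

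The algorithm has three main ingredients: a reduction to a neighbourhood of genus $0$, a way to list few candidates for the distribution of the handles between the two sides, and the following relaxation. Call a connected subgraph a \emph{splitter} if its tubular neighbourhood has positive genus, or if at least two components of its complement are not discs. Let $\tau(G)$ be the least total length of a splitter.

\begin{prop}\label{prop_splitter}
We have $\tau(G)\leq\spl(G)\leq2\tau(G)$. Moreover, a splitter of length $\ell$ can be turned in polynomial time into a splitting cycle of length at most $2\ell$.
\end{prop}

We will approximate $\tau(G)$ within $1+\eps$, so the factor $2$ is lost only in this last step.

\paragraph{Structure of the paper} Section~\ref{sec_def} fixes the terminology, and Section~\ref{sec_disc} describes related work and a remaining question. Proposition~\ref{prop_splitter} is proved in Section~\ref{sec_splitter}, Theorem~\ref{thm_algo} in Section~\ref{sec_algo} and Theorem~\ref{thm_hard} in Section~\ref{sec_hard}.

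\section{Definitions}\label{sec_def}

Graphs may have loops and multiple edges. A \emph{combinatorial surface} is a graph $G$ with positive integer edge lengths $w(e)$, embedded in a closed connected orientable surface $\Sigma$ so that its complement is a union of open discs. We assume that $\Sigma$ has genus at least $2$, and we write $n$ for the size of the input.

Let $H$ be any connected graph embedded in $\Sigma$. Its \emph{neighbourhood} $\cN(H)$ consists of a small disc around each vertex and a thin band along each edge. The \emph{genus of $H$} is the genus of $\cN(H)$. The \emph{faces} of $H$ are the closures of the components of $\Sigma\setminus\cN(H)$, and a face is \emph{trivial} if it is a disc. Thus $H$ is a splitter if it has positive genus or at least two non-trivial faces.

A \emph{cycle} is a simple closed curve in $\cN(G)$ that traverses the bands lengthwise. If it traverses the band of $e$ exactly $m(e)$ times, its \emph{length} is $\sum_e m(e)w(e)$, and its \emph{support} is the connected subgraph formed by the edges with $m(e)>0$. It is \emph{splitting} if it cuts $\Sigma$ into two \emph{sides} of positive genus. Subdividing an edge does not change $\spl(G)$.

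A \emph{plane graph} is a connected graph embedded in the sphere. A subgraph $H$ \emph{separates} two sets of faces if every dual path from one to the other crosses an edge of $H$. A plane graph may come with \emph{terminals}, which are disjoint non-empty sets of faces. A subgraph \emph{splits the terminals} if, for some non-empty proper subfamily $S$ of terminals, it separates the faces of the terminals in $S$ from those of the other terminals.

To \emph{guess} an object means to try all possibilities and keep the best valid output. Running times are stated for fixed $\eps$.

\section{Discussion and a conjecture}\label{sec_disc}

\paragraph{Comparison with planar problems} With two terminals, our planar subproblem is a graph analogue of red--blue separation, which has an approximation scheme in the Euclidean plane \cite{AC}. We solve it by recursing on Voronoi separators. These are due to Marx and Pilipczuk \cite{MP}, and were used for approximation in \cite{PLW}, following the geometric scheme of \cite{AHW}.

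The difficulty specific to unbounded genus is that the number of terminals is unbounded and their colours are unknown. To handle it we use clusters at all scales, as in \cite{Bar}, and we guess the few places where a tree from a packing meets the optimum, as Karger does for minimum cuts \cite{Kar}. Our cuts remove vertices, possibly of large degree, so this guess alone is not enough. Lemma~\ref{lem_list} supplies the missing argument.

\paragraph{Comparison with other hardness proofs} Tying faces of a plane graph together with handles is the device behind the NP-hardness proof of \cite{CCELW}. Our gadgets are the diamond graphs of Imase and Waxman \cite{IW}, and we decode long codes through Friedgut's theorem, as in \cite{DS,CKKRS}. If cycles are forbidden to repeat vertices, then even the existence of a splitting cycle is NP-complete \cite{CCL}, so that variant cannot be approximated at all unless $\mathrm P=\mathrm{NP}$.

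\paragraph{Polynomial time} Our algorithm makes polylogarithmically many guesses at each level of its recursions. We see no reason for this cost to be inherent.

\begin{conj}\label{conj_poly}
For every $\eps>0$, the quantity $\tau(G)$ can be approximated within $1+\eps$, and hence $\spl(G)$ within $2+2\eps$, in polynomial time.
\end{conj}

\section{Proof of Proposition~\ref{prop_splitter}}\label{sec_splitter}

We need two topological lemmas, which will also be used later. In both, $H$ is a connected graph embedded in $\Sigma$.

\begin{lem}\label{lem_faces}
No non-trivial face of $H$ is contained in a disc of $\Sigma$. Consequently, a separating cycle in $\cN(H)$ is splitting if each of its sides contains a non-trivial face of $H$. The converse holds when $H$ has genus $0$.
\end{lem}

\begin{proof}
The complement of a face is connected, because $H$ is. A non-trivial face inside a disc would have genus $0$, hence at least two boundary circles. Each of them separates $\Sigma$, so the complement of the face would be disconnected. For the converse, a side containing only trivial faces lies in the union of $\cN(H)$ and its trivial faces, which has genus $0$.
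\end{proof}

\begin{lem}\label{lem_curve}
Colour the faces of $H$ with two colours. Let $m(e)\geq0$ be integers that are odd exactly on the edges between faces of different colours, and whose support is non-empty and connected. Then there is a separating cycle with multiplicities $m$ whose sides induce the colouring.
\end{lem}

\begin{proof}
Draw $m(e)$ parallel strands in the band of $e$. An even number of strands enter each vertex disc, and we join them there by disjoint arcs. For any choice of arcs, the colouring extends to the complement of the resulting curves and changes across each curve.

If there are several curves, two of them meet a common vertex disc, since the support is connected. Some region of this disc is then bordered by arcs of two different curves, and reconnecting these arcs across the region merges the two curves. Repeat until one curve remains.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_splitter}]
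By Lemma~\ref{lem_faces}, the support of a splitting cycle is a splitter, so $\tau(G)\leq\spl(G)$.

Now let $H$ be a splitter. If it has two non-trivial faces, colour one of them red and all other faces blue. Apply Lemma~\ref{lem_curve} with $m(e)\in\{1,2\}$ on every edge of $H$. The resulting cycle is splitting by Lemma~\ref{lem_faces}.

Otherwise $H$ has positive genus. If $T$ is a spanning tree, some two edges $e,f\notin T$ have interleaved ends around the disc $\cN(T)$, as otherwise the genus would be $0$. Then $\cN(T+e+f)$ is a one-holed torus. Its boundary uses each edge at most twice, and it is splitting because $\Sigma$ has genus at least $2$. Both constructions take polynomial time.
\end{proof}

\section{Approximation within $2+\eps$}\label{sec_algo}

In this section, $1/\eps$ is an integer greater than $1$. We first reduce Theorem~\ref{thm_algo} to a statement about plane graphs.

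\subsection{Neighbourhoods of genus zero}

\begin{prop}\label{prop_plane}
Let $G$ be a plane graph with terminals and with at most $N$ edges, all of length $1$. Let $L\leq N$ be a positive multiple of $1/\eps$ such that $G$ has diameter at most $3L$. Suppose that a connected subgraph with at most $L$ edges splits the terminals. Then one can find, in time $2^{(\log N)^{O(1)}}$, a connected subgraph with at most $(1+\eps)(1+8\eps)L$ edges that splits the terminals.
\end{prop}

The reduction uses the following standard fact.

\begin{lem}\label{lem_net}
Let $H$ be a graph with non-negative edge lengths of sum $\ell$, let $B$ be a set of vertices meeting each of its components, and let $r>0$. One can add at most $2\ell/r$ vertices of $H$ to $B$ so that every vertex of $H$ is within distance $r$ of the resulting set.
\end{lem}

\begin{proof}
As long as possible, add a vertex at distance more than $r$ from the current set. Viewing edges as segments, the balls of radius $r/2$ in $H$ around the added vertices are disjoint, and each has length at least $r/2$.
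\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_algo}]
We first round the lengths. Guess a power $\Lambda$ of $1+\eps$ with $\tau(G)\leq\Lambda\leq(1+\eps)\tau(G)$, and discard the edges longer than $\Lambda$. Let $b$ be the least multiple of $1/\eps$ with $b\geq|E(G)|$, and set
\[u=\eps\Lambda/b,\qquad L=b/\eps+b.\]
Subdivide each remaining edge $e$ into $\lceil w(e)/u\rceil$ unit edges. The new graph has polynomial size, and an optimal splitter becomes a splitter $H^*$ with at most $L$ edges. Conversely, pruning the leaves of a splitter with $k$ unit edges gives a splitter of $G$ of length at most $uk$.

By Lemma~\ref{lem_net}, we can guess a set $P$ of at most $1+2/\eps$ vertices of $H^*$ such that all vertices of $H^*$ are within distance $\eps L$ of $P$. Compute a minimum Steiner tree $T$ of $P$, which takes time $3^{|P|}n^{O(1)}$ \cite{DW}. It has at most $L$ edges. Let $G'$ be the subgraph induced by the vertices within distance $\eps L$ of $T$. It contains $H^*$ and has diameter at most $3L$.

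\textbf{Case 1:} $G'$ has positive genus. Extend $T$ to a spanning tree of $G'$ by shortest paths to $T$. Some two non-tree edges have interleaved ends. These two edges, the tree $T$ and the four tree paths from their endpoints to $T$ form a subgraph of genus $1$. This is a splitter with at most $L+4\eps L+2\leq(1+6\eps)L$ edges.

\textbf{Case 2:} $G'$ has genus $0$. Capping the boundary circles of $\cN(G')$ with discs makes $G'$ a plane graph. For each non-trivial face of $G'$ in $\Sigma$, let the caps of its boundary circles form a terminal.

Let $H\subset G'$ be connected. Its faces in $\Sigma$ are obtained by merging faces of $G'$ across the edges outside $H$. A face of $H$ containing a non-trivial face of $G'$ is non-trivial, by Lemma~\ref{lem_faces}. A face containing none is also a face of the plane graph $H$, hence a disc. So $H$ is a splitter if and only if the non-trivial faces of $G'$ do not all lie in one face of $H$, that is, if and only if $H$ splits the terminals. We can therefore apply Proposition~\ref{prop_plane}.

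Since $uL=(1+\eps)\Lambda$, in both cases we obtain a splitter of $G$ of length at most $(1+\eps)^3(1+8\eps)\tau(G)$. We conclude by applying Proposition~\ref{prop_splitter} and rescaling $\eps$.
\end{proof}

\subsection{Two known results}

The first is the tree packing theorem of Cheriyan and Salavatipour \cite{CS}, derandomized in \cite{CCV} (see also \cite[Section~3]{CK}). It concerns an arbitrary graph $\Gamma$, whose terminals are vertices.

\begin{lem}\label{lem_packing}
There is a constant $c>0$ with the following property. Let $\Gamma$ have at most $N$ vertices, including at least two terminals, and suppose that no two terminals are adjacent. Let $\mu\geq1$ be an integer such that no set of fewer than $\mu$ non-terminals disconnects two terminals. Then one can find in polynomial time $\lceil c\mu/\log N\rceil$ trees in $\Gamma$, each containing all the terminals, and no two sharing a non-terminal.
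\end{lem}

The second is a form of the planar separator theorem \cite{LT}.

\begin{lem}\label{lem_sep}
There is a constant $C\geq1$ with the following property. Consider a connected planar graph of maximum degree at most $3$, with at most $2s$ more edges than vertices, where $s\geq1$. For every set $U$ of at least two vertices, there is a set $W$ of vertices, with at most $C\sqrt s$ edges leaving it, such that $|U\cap W|$ and $|U\setminus W|$ are at most $2|U|/3$.
\end{lem}

Indeed, deleting leaves and suppressing vertices of degree $2$ leaves at most $4s$ vertices, so the treewidth is $O(\sqrt s)$. Hence we can remove $O(\sqrt s)$ vertices so that each remaining component contains at most half of $U$. We then distribute these components and the removed vertices into two balanced groups.

\subsection{Technical lemmas}

We start with clusters. The proof combines ball growing \cite{Awe} with reweighting, in the spirit of \cite{CCGGP}. An edge is \emph{cut} by a partition of the vertices if its endpoints lie in different parts.

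\begin{lem}\label{lem_clusters}
Let $G$ be a connected graph with at most $N$ unit edges, and let $r\geq1$ be an integer. In time polynomial in $N$ and $r$, one can compute $r$ partitions of its vertices, whose parts induce connected subgraphs of radius at most $r$, such that each edge is cut by $O(\log N)$ of them.
\end{lem}

\begin{proof}
Set $\beta=2\ln(N+2)/r$. If $\beta>1$, take $r$ copies of the partition into singletons.

Otherwise, put positive weights of sum $y$ on the edges. Grow a ball around a vertex until the weight of the edges leaving it is at most $\beta(y'+y/|V(G)|)$, where $y'$ is the weight inside. Each failure multiplies the bracket by at least $1+\beta$, and the bracket grows by a factor at most $N+2$ in total. So the radius is at most $r$. Remove the ball and repeat. The resulting partition cuts a weight of at most $2\beta y$.

Starting from unit weights, do this $r$ times, doubling the weights of the cut edges after each round. The final total weight is at most $N(1+2\beta)^r\leq(N+2)^5$, so each edge was doubled $O(\log N)$ times.
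\end{proof}

The next lemma is the core of the algorithm. It does not recover the partition induced by an unknown cut $X$. It finds a partition that becomes cheap to cut once $X$ has been paid for.

\begin{lem}\label{lem_list}
Let $\Gamma$ have at most $N$ vertices, including at least two terminals, no two of them adjacent. Let $\lambda\geq\mu\geq1$ be integers. In time $\exp\big((\frac\lambda\mu\log N)^{O(1)}\big)$, one can compute a list of non-empty proper sets of terminals with the following property. For every set $X$ of at most $\lambda$ non-terminals that disconnects two terminals, there are a set $S$ in the list and a set $A$ of at most $2\mu$ non-terminals such that $X\cup A$ disconnects $S$ from the other terminals.
\end{lem}

\begin{proof}
Set $\kappa=\lceil c\mu/\log N\rceil$ and $t=\lceil2\lambda^2/(\kappa\mu)\rceil$, so that $\lambda/t\leq\kappa/2$.

The procedure is recursive. To \emph{try} a partition of the terminals into at least two classes means to identify each class into one terminal, recurse with the same $\kappa$ and $t$, and add the resulting sets to the list. Fix $X$, and call a partition \emph{safe} if each class lies in one component of $\Gamma-X$. After a safe identification, $X$ still disconnects two terminals, and a pair $(S,A)$ that works in the quotient works in $\Gamma$. By induction on the number $k$ of terminals, we are done as soon as we try a safe partition with fewer than $k$ classes.

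If $k\leq16t^2$, list all singletons and, if $k>2$, try every partition that merges a single pair. Either $X$ disconnects some terminal from all the others, or one of these partitions is safe.

If $k>16t^2$, start with $A_0=\emptyset$. As long as no set of fewer than $\mu$ non-terminals disconnects two terminals in $\Gamma-A_0$, perform the following round.
\begin{itemize}
\item Find $\kappa$ trees in $\Gamma-A_0$ by Lemma~\ref{lem_packing}, and prune them so that all leaves are terminals.
\item For each tree $T$ and each set $Y$ of at most $t$ non-terminals, partition the terminals according to the components of $T-Y$. Try this partition if it has between $2$ and $(1-\frac1{8t})k$ classes.
\item In each tree, choose a non-terminal of largest degree, its \emph{hub}, and add it to $A_0$.
\end{itemize}
When the rounds stop, a minimum cut computation gives a set $A_1$ of fewer than $\mu$ non-terminals that disconnects two terminals in $\Gamma-A_0$. List the set $S$ of terminals connected to a fixed terminal in $\Gamma-A_0-A_1$.

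Suppose that no safe partition was tried. Consider a tree $T$ with $|T\cap X|\leq t$. We claim that its hub lies in $X$. The partition given by $Y=T\cap X$ is safe, and so it has at least two classes. Since it was not tried, it has more than $(1-\frac1{8t})k$ classes. The hub must then have degree more than $k/(4t)$, as otherwise $T-Y$ would have at most $1+k/4$ components. If the hub were not in $X$, at least $k/(4t)-t$ of its branches would avoid $X$, and each of them contains a terminal. The number of classes would then be at most
\[k-\Big(\frac k{4t}-t-1\Big)\leq\Big(1-\frac1{8t}\Big)k,\]
a contradiction. This proves the claim.

In each round, at most $\lambda/t$ trees contain more than $t$ vertices of $X$. So each round adds to $A_0$ at least $\kappa/2$ new vertices of $X$, and at most $\lambda/t$ other vertices. There are thus at most $2\lambda/\kappa$ rounds, and
\[|A_0\setminus X|\leq\frac{2\lambda^2}{\kappa t}\leq\mu.\]
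Hence $S$ works with $A=(A_0\setminus X)\cup A_1$.

Finally, each call makes $N^{O(t)}$ recursive calls, the depth is $O(t\log N+t^2)$, and $t=O((\lambda/\mu)^2\log N)$.
\end{proof}

We now solve the planar problem when the colours are known.

\begin{lem}\label{lem_redblue}
Let $G$ be a plane graph with at most $N$ unit edges, with some red faces and some blue faces. In time $N^{O(\log^3N)}$, one can find a connected subgraph separating the red faces from the blue faces, whose size is within a factor $1+\eps$ of the minimum.
\end{lem}

\begin{proof}
Put a new vertex in each face and join it to every corner by an edge of length $3N$. Each triangle inherits the colour of its face, if any. A near-optimal solution uses no new edge, so we may work in this triangulation.

\paragraph{Subproblems.} A subproblem consists of
\begin{itemize}
\item a set $U$ of triangles and a partial two-colouring $\chi$ of $U$,
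\item a set $Z$ of \emph{free} edges, whose lengths are reset to $0$,
\item a non-empty set $B$ of vertices meeting each component of $Z$, and a partition $\cP$ of $B$.
\end{itemize}
We require the following invariant:
\begin{itemize}
\item[$(*)$] if an edge outside $Z$ has exactly one side in $U$, the triangle on that side is coloured by $\chi$.
\end{itemize}
A \emph{solution} is an edge set $H\supset Z$ such that
\begin{itemize}
\item[(a)] $\chi$ extends to a colouring of $U$ in which two triangles of $U$ that are adjacent across an edge outside $H$ have the same colour,
\item[(b)] each component of $H$ meets $B$,
\item[(c)] vertices in the same class of $\cP$ are connected in $H$.
\end{itemize}
Its cost is the length of $H\setminus Z$. The set of all edges is always a solution. The original problem is the case where $U$ contains all triangles, $Z=\emptyset$, and $B$ is a guessed vertex of an optimal solution.

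The recursion will shrink $U$ by a factor $2/3$, so its depth is at most some $h=O(\log N)$. Set $s=\lceil(8Ch/\eps)^2\rceil$. Each level will add at most $2C\sqrt s$ vertices to $B$, so $|B|\leq s$ throughout.

If $|U|\leq1$, condition (a) is void. We then find an optimum by guessing which classes of $\cP$ share a component and computing minimum Steiner trees \cite{DW}. If $Z$ is a solution, we return it. So assume that $|U|\geq2$ and that an optimal solution $H$ has cost $\ell>0$. Let $\chi^*$ be a colouring given by (a).

\paragraph{The separator.} Set $r=2\ell/s$. By Lemma~\ref{lem_net}, we can add at most $s$ vertices of $H$ to $B$ to obtain a set $P$ such that every vertex of $H$ is within distance $r$ of $P$. Call a vertex \emph{far} if its distance to $P$ exceeds $r$, and \emph{near} otherwise. No edge of $H$ has a far endpoint.

Take a spanning forest of shortest paths, with set of roots $P$. The duals of the non-forest edges form a connected planar graph on the triangles, of maximum degree at most $3$. By Euler's formula, it has $|P|-2\leq2s$ more edges than vertices. Let $W$ be the set of triangles given by Lemma~\ref{lem_sep}, and let $\partial W$ be the set of edges with exactly one side in $W$. The set $E_0$ of non-forest edges of $\partial W$ has size at most $C\sqrt s$.

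Call \emph{spokes} the forest paths from the endpoints of the edges of $E_0$ to their roots. Every forest edge $e\in\partial W$ lies on a spoke. Otherwise $e$ would be the only edge of $\partial W$ leaving the subtree below $e$, which is impossible because $\partial W$ has even degrees. Each spoke consists of a possibly empty sequence of far vertices, followed by a \emph{near part} of length at most $r$.

\paragraph{The two children.} Let $Z'$ be the union of $Z$, of $E_0\cap H$ and of the near parts of the spokes. Let $B'$ be the union of $B$ and of the roots of the spokes. Each component of $Z'$ meets $B'$, and $H\cap\partial W\subset Z'$. Extend $\chi$ to $\chi'$ by giving its $\chi^*$-colour to every triangle of $U$ that has a side in $\partial W\setminus Z'$.

Let $H_1$ (resp.\ $H_2$) consist of $Z'$ and the edges of $H$ with both sides in $W$ (resp.\ outside $W$). Then $H_1\cup H_2=H\cup Z'$. Let $\cP_i$ be the partition of $B'$ given by connectivity in $H_i$. The two children have triangle sets $U\cap W$ and $U\setminus W$, coloured by the restrictions of $\chi'$, and data $(Z',B',\cP_1)$ and $(Z',B',\cP_2)$. Both satisfy $(*)$.

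Every vertex incident both to an edge of $H_1$ and to an edge of $H_2$ is joined to $B'$ within $Z'$. This is clear if one of the two edges is in $Z'$. Otherwise the vertex is near and lies on $\partial W$, hence on the near part of a spoke. By breaking paths of $H\cup Z'$ at such vertices, we obtain two facts. First, each component of $H_i$ meets $B'$, so $H_i$ is a solution of the $i$-th child. Second, any two vertices of $B'$ that are connected in $H$ lie in the same class of the join of $\cP_1$ and $\cP_2$.

Now let $H'$ be the union of arbitrary solutions of the two children. It is a solution of the parent. Indeed, (c) follows from the second fact. So does (b), because each vertex of $B'\setminus B$ is connected to $B$ in $H$. For (a), an edge outside $H'$ between $U\cap W$ and $U\setminus W$ belongs to $\partial W\setminus Z'$. It is therefore not in $H$, and $\chi'$ gives the same colour to its two triangles.

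If both children are solved within a factor $\alpha$, the cost of $H'$ is at most $\alpha$ times the length of $(H\cup Z')\setminus Z$, hence at most
\[\alpha\big(\ell+2C\sqrt s\,r\big)=\alpha\big(1+4C/\sqrt s\big)\ell.\]
The overall ratio is at most $(1+4C/\sqrt s)^h\leq1+\eps$.

\paragraph{The guesses.} We guess $\ell$, $P$, $E_0$, $E_0\cap H$, $\cP_1$ and $\cP_2$. The set $E_0$ determines $\partial W$ by parity, and so it determines $W$ up to complement.

It remains to see that $O(\sqrt s)$ further bits determine $\chi'$. We guess the colours of the triangles along $E_0$. Any other edge of $\partial W\setminus Z'$ has a far endpoint on a spoke. The triangles around the far vertices of a given spoke are linked to each other across edges with a far endpoint, and these edges are not in $H$. If all these triangles are in $U$, then $\chi^*$ is constant on them and one bit suffices. Otherwise, by $(*)$, each of those in $U$ is linked within $U$, across such edges, to a triangle coloured by $\chi$. Its colour is then already known.

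There are thus $N^{O(s)}$ guesses per call. We discard those that violate the invariant or the size bounds, or that do not yield a solution. The total time is $N^{O(sh)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_plane}}

\begin{proof}[Proof of Proposition~\ref{prop_plane}]
Let $H^*$ be a connected subgraph with at most $L$ edges that splits the terminals, and set $h=\lceil\log_2(3L)\rceil$. For each $0\leq i\leq h$, we choose a partition of the vertices into connected \emph{clusters of level $i$}, of radius at most $2^i$. Level $0$ consists of singletons, and level $h$ has a single cluster. For the other levels we guess, among the partitions of Lemma~\ref{lem_clusters}, one that cuts $O(2^{-i}L\log N)$ edges of $H^*$. There are $2^{O(\log^2N)}$ guesses in total. Since $H^*$ is connected, it meets at most $1+O(2^{-i}L\log N)$ clusters of level $i$.

We build a graph $\Gamma$ whose vertices are the terminals, one copy of each edge of $G$, and $2^i$ copies of each cluster of level $i$. Each vertex of $\Gamma$ carries a set of faces: its own faces for a terminal, the faces on both sides for an edge, and the faces incident to its vertices for a cluster. Two vertices are adjacent if their sets intersect. Thus $\Gamma$ has polynomial size, and no two terminals are adjacent.

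Let $X$ consist of the edges of $H^*$ and of all copies of the clusters that meet $H^*$. Then
\[|X|\leq L+\sum_{i=0}^h2^i\big(1+O(2^{-i}L\log N)\big)=O(L\log^2N).\]
Since clusters are connected, the faces carried by a non-terminal outside $X$ are linked by dual paths avoiding $H^*$. Hence $X$ disconnects two terminals of $\Gamma$. We apply Lemma~\ref{lem_list} with $\lambda=O(L\log^2N)$ and $\mu=\eps L$. This takes quasi-polynomial time. Let $S$ and $A$ be the sets that correspond to $X$.

We claim that a connected subgraph with at most $L+4|A|\leq(1+8\eps)L$ edges separates $S$ from the other terminals. Running Lemma~\ref{lem_redblue} on every set of the list then proves the proposition.

Colour a face red if it is carried by a vertex connected to $S$ in $\Gamma-X-A$, and blue otherwise. The faces of $S$ are red and those of the other terminals are blue. Moreover, every vertex carrying faces of both colours lies in $X\cup A$. Let $E_1$ be the set of edges between a red face and a blue face. Each edge of $E_1\setminus H^*$ belongs to $A$. Likewise, if a cluster misses $H^*$ and contains an endpoint of an edge of $E_1$, then all its copies belong to $A$.

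It suffices to connect $E_1$ to $H^*$. Let $V_0$ be the set of endpoints of edges of $E_1$ that are not on $H^*$. Given $V_i$, consider each cluster of level $i+1$ that meets $V_i$. If it meets $H^*$, join its vertices of $V_i$ to $H^*$. Otherwise, put one of them in $V_{i+1}$ and join the others to it. Each path used has length at most $4\cdot2^i$. Since $V_h=\emptyset$, all of $V_0$ ends up connected to $H^*$.

The vertices of $V_i$ lie in distinct clusters of level $i$, each of which has its $2^i$ copies in $A$. The number of edges added to $H^*$ is therefore at most
\[|E_1\setminus H^*|+4\sum_i2^i|V_i|\leq4|A|,\]
which proves the claim.
\end{proof}

\section{Hardness within $2-\eps$}\label{sec_hard}

The surfaces of this section contain a ring of length $D$. A splitting cycle either goes around the ring, and then has to solve a hard optimization problem, or it traverses almost the whole ring twice. We make the hard problem cost either much less than $D$ or more than $D$.

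We use rational lengths. In our reductions they are polynomially bounded and have a polynomially bounded common denominator, so scaling and subdividing gives unit lengths.

\subsection{Building a surface from gadgets}

Fix a finite set of \emph{variables}, two of which are called $\bot$ and $\top$. An assignment $F$ of values in $\{0,1\}$ to the variables is \emph{proper} if $F(\bot)=0$ and $F(\top)=1$.

A \emph{gadget} is a plane graph with edge lengths, a root vertex, a \emph{base} variable, and some non-root vertices called \emph{sites}, each labelled by a variable. A site is \emph{active} under $F$ if its label and the base have different values. A \emph{tour} is a closed walk from the root, possibly empty, that visits all active sites. The edges that it uses an odd number of times are the boundary of a two-colouring of the faces. The tour is \emph{one-sided} if all the sites that it misses are surrounded by the same colour.

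Given a family of gadgets, an integer $M\geq3$ and a length $D$, we build a plane graph $G_0$ as follows.
\begin{itemize}
\item Start from a ring of $M$ edges of length $D/M$. Label its inside $\top$ and the outer face $\bot$. Everything else is drawn outside the ring.
\item At each vertex of the ring, attach one empty loop per variable, and label its inside by that variable.
\item At one vertex $o$ of the ring, attach one loop per gadget. Draw the gadget inside it, with its root at $o$.
\item At each site, attach two empty loops. Label the inside of one by the label of the site, and the inside of the other by the base.
\end{itemize}
All these loops have the same length, and their total length is $1$.

For each variable, remove the faces that it labels, and glue a single sphere with holes along their boundaries, respecting orientations. We get a closed orientable surface of genus at least $2$, in which $G_0$ has genus $0$ and has exactly one non-trivial face per variable. Finally, we cut these faces into discs by adding edges of length $2D$. Call the resulting combinatorial surface $G$.

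\begin{lem}\label{lem_ring}
Let $a$ be the least total length of a family of tours, one per gadget, over all proper assignments. Let $a'$ be the same minimum over one-sided tours. Then
\[\min\big(2(1-1/M)D,\ D+a\big)\leq\spl(G)\leq D+a'+1.\]
\end{lem}

\begin{proof}
Take a splitting cycle of length less than $2D$. It lies in $\cN(G_0)$, so its sides define an assignment $F$, which is not constant by Lemma~\ref{lem_faces}. An edge has odd multiplicity exactly when its two faces lie on different sides. In particular, the support contains every vertex of the ring and every active site.

If $F(\bot)=F(\top)$, the edges of the ring have even multiplicities. At most one of them is unused, because the support is connected, so the length is at least $2(1-1/M)D$. Otherwise, we may assume that $F$ is proper, and every edge of the ring is used. Since $o$ is a cut vertex, the edges used in each gadget, counted with multiplicity, form a tour. This gives the lower bound.

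Conversely, take a proper assignment $F$ and one-sided tours. Colour the non-trivial faces according to $F$. Colour the faces of each gadget according to its tour, so that the missed sites are surrounded by the value of the base. Use each edge of the ring once, the edges of the gadgets as in the tours, and each loop once if its two faces have different colours. A missed site is inactive, so its loops are unused. The support is therefore connected, and Lemmas~\ref{lem_curve} and~\ref{lem_faces} give the upper bound.
\end{proof}

This construction already excludes an approximation scheme.

\begin{prop}\label{prop_apx}
There is $\eps_0>0$ such that approximating $\spl(G)$ within $1+\eps_0$ is NP-hard.
\end{prop}

\begin{proof}
We reduce from minimum vertex cover in cubic graphs, which is NP-hard to approximate within some constant greater than $1$ \cite{AK}. Let $(V,E)$ be a cubic graph, and let $\gamma\in[|V|/2,|V|]$ be its vertex cover number. The variables are $\bot$, $\top$ and the vertices.

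For each vertex $v$, take a gadget made of one unit edge, with base $\top$ and with its non-root end labelled $v$. Its shortest tour has length $2$ if $F(v)=0$, and $0$ otherwise.

For each edge $uv$, take $K_{2,3}$ with unit lengths and base $\bot$, rooted at a vertex of degree $3$. Label the other vertex of degree $3$ by $\top$, and the three remaining vertices by $\top$, $u$ and $v$. Its shortest tour has length $6$ if $F(u)=F(v)=1$, and $4$ otherwise.

All these tours miss at most one site, so they are one-sided. The number of vertices with value $0$, plus the number of edges they leave uncovered, has minimum $\gamma$. Hence $a=a'=6|V|+2\gamma$. With $M=4$ and $D=16|V|$, Lemma~\ref{lem_ring} gives
\[22|V|+2\gamma\leq\spl(G)\leq22|V|+2\gamma+1,\]
and the result follows.
\end{proof}

\subsection{Technical lemmas}

To approach the factor $2$, we need gadgets with an arbitrarily large gap. A \emph{test} of depth $d\geq1$ consists of a base variable and of one variable for each non-empty binary word of length at most $d$. A word is \emph{active} under $F$ if its variable and the base have different values. The \emph{width} of the test is the largest number of active words of a common length. The test is \emph{aligned} if all active words are prefixes of one word, in which case its width is at most $1$.

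The \emph{comparison} of two variables is the test of depth $1$ that has the first one as its base and on the word $0$, and the second one on the word $1$. It is always aligned, and has width $1$ exactly when the two values differ.

\begin{lem}\label{lem_diamond}
For each test of depth $d$, there is a gadget with $4^d$ edges such that the following holds under every assignment. Each tour has length at least the width of the test. If the test is aligned, some one-sided tour has length at most twice the width.
\end{lem}

\begin{proof}
Let $\Delta_0$ be an edge of length $1$, rooted at one end and carrying the empty word. We obtain $\Delta_j$ from $\Delta_{j-1}$ by replacing each edge by two parallel paths, each made of two edges of length $2^{-j}$. If the old edge carried the word $\nu$, the edges and the middle vertex of one path carry $\nu0$, and those of the other carry $\nu1$. This preserves the distances between old vertices. The gadget is $\Delta_d$, with the base of the test. Each vertex carrying a word is a site, labelled by the variable of that word.

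A word of length $j$ is carried by $2^{j-1}$ vertices. The vertices created at step $j$ are at distance at least $2^{1-j}$ from each other, and at least $2^{-j}$ from the root. If $k$ words of length $j$ are active, a tour therefore has length at least $k2^{j-1}2^{1-j}=k$.

If no word is active, take the empty tour. If the active words are prefixes of a word $\nu$ of length $d$, the edges carrying $\nu$ form a path of length $1$ from the root through all active sites. Following it there and back is a one-sided tour.
\end{proof}

We now test functions $f$ from the subsets of $[R]=\{1,\dots,R\}$ to $\{0,1\}$, viewing each subset as a variable. Under $\P_p$, a set $x\subset[R]$ contains each element independently with probability $p$. We set $\P_p=\P_0$ for $p<0$ and $\P_p=\P_1$ for $p>1$.

The \emph{dyadic test} of depth $d$ is the following random test. Split $(1/2,1]$ dyadically, so that a word $\nu$ of length $j$ corresponds to an interval $(a_\nu,a_\nu+\delta_j]$ with $\delta_j=2^{-j-1}$. Independently, pick $q$ uniformly in $[-1/2,1/2]$, pick $T_1,\dots,T_R$ uniformly in $[0,1]$, and toss a fair coin. On heads, the base and the variable of $\nu$ are
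\[x=\{i:T_i\leq q\},\qquad x_\nu=x\cup\{i:a_\nu<T_i\leq a_\nu+\delta_j+\min(q,0)\}.\]
On tails, they are the complements of these sets. Given $q$, the laws of the base and of the variable of $\nu$ are $\P_q$ and $\P_{q+\delta_j}$ on heads, and $\P_{1-q}$ and $\P_{1-q-\delta_j}$ on tails.

For the function $f(x)=\mathbf 1_{i\in x}$, the test is always aligned, because the interval of every active word contains $T_i$. In contrast, a function with a sharp threshold pays at every scale.

\begin{lem}\label{lem_dyadic}
Suppose that $f(\emptyset)=0$ and $f([R])=1$, and that the set
\[J(f)=\{p\in[0,1]:1/4<\P_p(f=1)<3/4\}\]
has measure at most $2^{-d-2}$. Then the dyadic test of depth $d$ has expected width at least $d/192$.
\end{lem}

\begin{proof}
Write $\varphi(p)=\P_p(f=1)$ and fix $1\leq j\leq d$. For $p_0\in[-\delta_j,0)$, the sequence $(\varphi(p_0+i\delta_j))_{i\geq0}$ goes from $0$ to $1$. For a set of $p_0$ of measure at least $\delta_j/2$, the points $p_0+i\delta_j$ all avoid $J(f)$. Hence the set of $p\in[-\delta_j,1)$ such that
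\[\varphi(p+\delta_j)-\varphi(p)\geq1/2\]
has measure at least $\delta_j/2$.

If such a $p$ is at most $1/2$, the test compares the biases $p$ and $p+\delta_j$ on heads with $q=p$. Otherwise, it compares them on tails with $q=1-p-\delta_j$. So with probability at least $\delta_j/4$, the coin and $q$ are such that each word of length $j$ is active with conditional probability at least $1/2$. In that case, at least a quarter of these words are active with conditional probability at least $1/3$. Therefore
\[\P(\text{width}\geq2^{j-2})\geq2^{-j}/24,\]
and the expected width is at least $\sum_{j=1}^d(2^{j-2}-2^{j-3})2^{-j}/24=d/192$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_hard}}

We use two external results. A \emph{unique game} with alphabet $[R]$ is a bipartite graph in which each edge $uv$ carries a permutation $\pi$ of $[R]$. A labelling $\sigma$ of the vertices satisfies this edge if $\pi(\sigma(u))=\sigma(v)$. The \emph{value} of the game is the largest fraction of edges satisfied by a labelling.

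\begin{lem}[The Unique Games Theorem \cite{UGT}]\label{lem_ug}
For every $\delta\in(0,1/2)$, there is $R$ such that it is NP-hard to distinguish unique games with alphabet $[R]$ of value at least $1-\delta$ from those of value at most $\delta$.
\end{lem}

Write $\Inf_p(f)=\sum_i\P_p\big(f(x)\neq f(x\triangle\{i\})\big)$ for the total influence of $f$.

\begin{lem}[Friedgut's theorem \cite{Fri}, see also {\cite[Chapter~10]{OD}}]\label{lem_junta}
For all $I,\eta>0$, there is an integer $k\geq1$, independent of $R$, with the following property. If $p\in[\eta,1-\eta]$ and $\Inf_p(f)\leq I$, then $\P_p(f\neq f')\leq1/20$ for some Boolean function $f'$ depending on at most $k$ coordinates.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm_hard}]
Fix an integer $K\geq3$. Set $d=400K$, $\eta=2^{-d-4}$ and $I=2K/\eta$, and let $k$ be given by Lemma~\ref{lem_junta}. Choose a positive rational
\[\delta<\min\Big(\frac1{10I},\frac{\eta}{2k^2}\Big),\]
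and consider a unique game as in Lemma~\ref{lem_ug}.

The variables are the pairs $(u,x)$, where $u$ is a vertex and $x\subset[R]$. We identify all the $(u,\emptyset)$ with $\bot$ and all the $(u,[R])$ with $\top$. A proper assignment is thus a family of functions $f_u$ with $f_u(\emptyset)=0$ and $f_u([R])=1$. Pick a uniform edge $uv$, with permutation $\pi$, a uniform $p\in[0,1]$, and $x$ with law $\P_p$. Then perform
\begin{enumerate}
\item the dyadic test of depth $d$ on the variables of $u$,
\item for each $i\in[R]$, the comparison of $(u,x)$ with $(u,x\triangle\{i\})$, and that of $(v,x)$ with $(v,x\triangle\{i\})$,
\item the comparison of $(u,x)$ with $(v,\pi(x))$, counted $1/\delta$ times.
\end{enumerate}
The \emph{weight} of a test is the expected number of times it is performed, and the \emph{cost} of an assignment is the weighted sum of the widths. Given the edge, the probability of each outcome is the integral of a piecewise polynomial with rational coefficients and breakpoints, so it is a rational constant. We thus have polynomially many tests, whose weights have a polynomially bounded common denominator.

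\paragraph{Case 1: the value is at least $1-\delta$.} Take an optimal labelling $\sigma$ and set $f_u(x)=\mathbf 1_{\sigma(u)\in x}$. All tests are aligned, and the three items contribute at most $1$, $2$ and $1$. The cost is at most $4$.

\paragraph{Case 2: the value is at most $\delta$.} We show that every proper assignment costs more than $K$. Suppose not. Then for at least half of the edges $uv$, the cost conditionally on the edge is at most $2K$. For such an edge, Lemma~\ref{lem_dyadic} shows that $J(f_u)$ has measure more than $4\eta$. By Markov's inequality,
\begin{equation}\label{eq_good}
\Inf_p(f_u)+\Inf_p(f_v)+\delta^{-1}\P_p\big(f_u(x)\neq f_v(\pi(x))\big)\leq I
\end{equation}
holds outside a set of $p$ of measure at most $\eta$. Say that $p$ is \emph{good} for $uv$ if $p\in J(f_u)\cap[\eta,1-\eta]$ and \eqref{eq_good} holds. For each of these edges, the good $p$ have measure at least $\eta$. We can therefore fix one $p$ that is good for a fraction at least $\eta/2$ of all edges.

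For each vertex $u$ with $\Inf_p(f_u)\leq I$, let $f'_u$ be given by Lemma~\ref{lem_junta}, and let $C_u$ be its set of coordinates. If $p$ is good for $uv$, then $\P_p(f'_u=1)\in[1/5,4/5]$ and
\[\P_p\big(f'_u(x)\neq f'_v(\pi(x))\big)\leq\frac1{10}+\delta I<\frac15.\]
If $\pi(C_u)$ and $C_v$ were disjoint, these two bits would be independent, and they would differ with probability at least $1/5$. So $\pi(C_u)$ meets $C_v$.

Label each vertex $u$ independently by a uniform element of $C_u$, or arbitrarily if this set is empty or undefined. The expected fraction of satisfied edges is at least $\eta/(2k^2)>\delta$, a contradiction.

\paragraph{Conclusion.} Replace each test by the gadget of Lemma~\ref{lem_diamond}, with its lengths multiplied by the weight of the test. Apply Lemma~\ref{lem_ring} with $M=D=K$. In Case 1 we have $a'\leq8$, so $\spl(G)\leq K+9$. In Case 2 we have $a>K$, so $\spl(G)\geq2K-2$. The ratio $(2K-2)/(K+9)$ exceeds $2-\eps$ for $K$ large enough.
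\end{proof}

\end{document}
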